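# Constraining extended teleparallel gravity beyond cosmography: A sharp model-independent bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Cosmography has been used to estimate the Taylor coefficients of minimally coupled $f(T,\mathcal T)$ Lagrangians at low redshift, but distances alone leave a free function undetermined. We show that one Fourier mode of the large-scale structure removes almost all of this freedom. Consider a stable, causal dust model with suitably bounded gravitational slip, minimally coupled or not. The expansion history and two present-day ratios of a non-oscillating mode of wavenumber $k$ confine its Lagrangian, along the cosmic trajectory and up to normalisation, to an explicit band around an $f(T)$ model. The band has relative width $O(H_0^2/k^2)$, and its leading coefficient is optimal in the minimally coupled class. No series expansion, functional ansatz or quasi-static approximation is used. For that class, under mild background conditions, the absence of acoustic nodes at $k=300H_0$ and $z\le2$ keeps $1+f_T$ within $0.08\%$ of the $f(T)$ model for $z\le1$. If matter is conserved, it also gives $0\le f_{\mathcal T}<3.4\times10^{-4}$ today, where the cosmographic fit returned $1.9\times10^8$.

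## 1. Initiation

The late acceleration of the Universe (Riess et al. 1998; Perlmutter et al. 1999) is well described by a cosmological constant, whose size remains unexplained (Weinberg 1989). This has encouraged the study of modified gravity. One family of modifications starts from the teleparallel equivalent of General Relativity and replaces the torsion scalar $T$ by a function of it (Cai et al. 2016; Bahamonde et al. 2023). Harko et al. (2014) allowed this function to depend also on the trace $\mathcal T$ of the energy-momentum tensor.

A theory with a free function calls for a reconstruction from data. For $f(T)$ gravity this has been done with cosmography (Capozziello et al. 2011) and with Gaussian processes (Briffa et al. 2020; Levi Said et al. 2021). Mishra et al. (2024) carried the cosmographic method over to the minimally coupled form $f=g(T)+h(\mathcal T)$; see also Mishra (2026). They fitted seven Taylor coefficients together with $H_0$ and $\Omega_{m0}$, and left non-minimal forms and higher redshifts open. Their likelihood depends on these nine parameters only through the Hubble, deceleration, jerk and snap parameters, so further information is needed to determine the Lagrangian.

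Structure growth can supply it. A trace coupling makes the growth scale dependent, both in $f(R,\mathcal T)$ gravity (Alvarenga et al. 2013; da Silva & Velten 2024) and in $f(T,\mathcal T)$ gravity (Farrugia & Levi Said 2016). The physical idea we use is due to Sandvik et al. (2004). They argued that the absence of oscillations in the matter spectrum limits the squared sound speed of a unified dark fluid to about $(H/k)^2$, and confirmed this numerically for the generalised Chaplygin gas. Binned limits on the dark matter sound speed have since been obtained within General Relativity (Ilić et al. 2021).

In this paper we turn that order-of-magnitude argument into an inequality for the $f(T,\mathcal T)$ Lagrangian itself. It is uniform over the free function, includes non-minimal forms, is not limited to small redshift, and has an optimal leading coefficient. To our knowledge no such bound has been given before.

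Section 2 recalls the theory. Section 3 shows what the expansion history leaves free and reduces the perturbations to one exact equation. Section 4 derives the bound, proves its optimality and evaluates it. Section 5 compares it with earlier constraints.

## 2. The Extended Teleparallel Theory $f(T,\mathcal T)$

We set $8\pi G=1$ and use the signature $(+,-,-,-)$. The action is

$$S=\frac12\int d^4x\,e\,[T+f(T,\mathcal T)]+\int d^4x\,e\,\mathcal L_m ,\tag{1}$$

with $f$ smooth. As in Mishra et al. (2024), matter is a single dust fluid, so $\mathcal T=\rho$, and light follows null geodesics. Define

$$F=1+f_T,\qquad \mu=(1+f_{\mathcal T})\rho .\tag{2}$$

The field equations of Harko et al. (2014) then read

$$\mathcal G^\alpha{}_\nu[F]+\tfrac12(T+f-TF)\,\delta^\alpha_\nu=\mu\,u^\alpha u_\nu .\tag{3}$$

Here $\mathcal G[F]$ is the tetrad variation of $\int eFT\,d^4x$ at fixed $F$, normalised so that $\mathcal G[1]$ is the Einstein tensor. Equation (3) makes $\mathcal G$ symmetric. Diffeomorphism invariance then gives $\nabla_\alpha\mathcal G^\alpha{}_\nu=\frac12T\partial_\nu F$, and therefore

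$$\nabla_\alpha(\mu\,u^\alpha u_\nu)=\tfrac12f_{\mathcal T}\,\partial_\nu\rho .\tag{4}$$

For the flat tetrad $\mathrm{diag}(1,a,a,a)$ one has $T=-6H^2$, and the Friedmann equations are

$$T+f=2\mu-12H^2F,\qquad 2\frac{d}{dt}(HF)=-\mu .\tag{5}$$

Multiplying $T+f$ and $\rho$ by the same constant, with the argument $\mathcal T$ rescaled accordingly, changes neither the metric nor the velocity field. The present value $F_0$ is thus only a normalisation.

Several particular forms have been studied. Sáez-Gómez et al. (2016) fitted an additive and a multiplicative model to supernovae. Ghorui et al. (2023) reconstructed Lagrangians for prescribed scenarios, and Duchaniya & Mishra (2024) computed the growth of one model. Below, $f$ is left arbitrary.

## 3. Cosmographical analysis

A prime denotes $d/dN$, with $N=\ln a$ and $a_0=1$. We write $E=H/H_0$ and $q=-1-H'/H$, and introduce

$$y=HF,\quad m=a^3\mu,\quad \epsilon=\frac{\mu}{2H^2F},\quad n=-\frac{\rho'}{\rho},\quad \beta=\frac{f_{\mathcal T}\rho}{\mu},\quad \gamma=\frac{\beta n}{2}.\tag{6}$$

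Conserved matter has $n=3$. In General Relativity $\epsilon=\frac32\Omega_m$.

Equation (4) gives $\mu'+3\mu=\frac12f_{\mathcal T}\rho'$. Together with (5), this yields

$$m'=-\gamma m,\qquad y'=-\epsilon y,\qquad \frac{F'}F=1+q-\epsilon,\qquad \epsilon'=\epsilon(\epsilon+q-2-\gamma),\tag{7}$$

$$y(z)=y_0+\frac12\int_0^z m\,\frac{(1+\tilde z)^2}{H}\,d\tilde z .\tag{8}$$

Since $\rho=(1-\beta)\mu$, we also have

$$\beta'=(1-\beta)(n-3-\gamma).\tag{9}$$

**What distances leave free.** Prescribe $H(z)$ with $q>-1$, positive constants $F_0$ and $\epsilon_0$, and any smooth $\gamma>0$ on $0\le z\le z_1$. Equations (7) and (8) give $\mu$ and $F$. Put $n=2\gamma/\beta$ in (9) and integrate forward from $\beta=1/2$. The solution stays in $(0,1)$, because the right side is positive near $0$ and vanishes at $1$.

Both $T$ and $\rho=(1-\beta)\mu$ are then strictly monotonic, so $g_T=F-1$ and $h_{\mathcal T}=\beta/(1-\beta)$ define smooth functions. The derivative of $T+g+h-2\mu+12H^2F$ is $\mu(2\gamma-\beta n)=0$, so one additive constant makes $g+h$ satisfy (5). Every such $\gamma$ is therefore compatible with the given $H(z)$.

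**Second derivatives.** We assume that $f_{T\mathcal T}=b\,f_{TT}$ along the trajectory $(T(z),\rho(z))$, for a continuous function $b$. This holds whenever $f_{TT}\ne0$, and it holds with $b=0$ for all minimally coupled models. Define

$$\mathcal A=1+\tfrac12f_{\mathcal T}+\rho\,(f_{\mathcal T\mathcal T}-b^2f_{TT}),\qquad \sigma=\frac{bF'}{2\mathcal A},\qquad c_s^2=\frac{f_{\mathcal T}}{2\mathcal A},\tag{10}$$

with $\mathcal A\neq0$. Since $F'=f_{TT}(T'+b\rho')$, we have $-3\mu=\mu'-\frac12f_{\mathcal T}\rho'=\mathcal A\rho'+\rho bF'$. Hence $\mathcal A\rho(n-2\sigma)=3\mu$, and

$$3c_s^2=\tfrac12\beta(n-2\sigma)=\gamma-\beta\sigma .\tag{11}$$

**Perturbations.** Take $ds^2=(1+2\phi)dt^2-a^2(1-2\psi)d\mathbf x^2$ and $u_i=\partial_iv$. Let $\varpi$ be the boost potential of the tetrad. For a mode of wavenumber $k$, put $K=k^2/a^2$. Then $\delta T=12H(\dot\psi+H\phi)+4HK\varpi$, and

$$-FK\psi-3HF(\dot\psi+H\phi)+3H^2\delta F=\tfrac12\delta\mu-\tfrac14f_{\mathcal T}\delta\rho,\tag{12a}$$

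$$F(\dot\psi+H\phi)+\dot F\psi=\tfrac12\mu v,\tag{12b}$$

$$F(\dot\psi+H\phi)-H\delta F=\tfrac12\mu v,\tag{12c}$$

$$F(\phi-\psi)=\dot F\varpi,\tag{12d}$$

$$\mu(\dot v-\phi)=\tfrac12f_{\mathcal T}(\delta\rho-\dot\rho v).\tag{12e}$$

Equations (12a–d) are Eqs. (32)–(34) and (36) of Farrugia & Levi Said (2016) for dust. Their $aw$ and $-a^2v$ are our $\varpi$ and $v$, and we have changed the sign of $f_{\mathcal T}$ inside $\mu$ to agree with (3). The $f(T)$ case is treated by Golovnev & Koivisto (2018). Equation (12e) is the spatial part of (4).

Define $\kappa=k/(aH)$ and $\mathcal R=\psi+Hv$, and write $\hat X=\delta X+X'\psi$ for any scalar $X$. Subtracting (12c) from (12b) gives $\hat F=f_{TT}(\hat T+b\hat\rho)=0$. It follows that $F'\hat T=-bF'\hat\rho$ and $\hat\mu-\frac12f_{\mathcal T}\hat\rho=\mathcal A\hat\rho$. Equation (12b) and the combination (12a)$+3H$(12c) now become

$$\psi'+\phi+(1+q)\psi=\epsilon\mathcal R,\qquad \mathcal A\hat\rho=-\mu\left(\frac{\kappa^2\psi}{\epsilon}+3\mathcal R\right).\tag{13}$$

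The first relation gives $\hat T=12H^2\epsilon\mathcal R+4H^3\kappa^2\varpi$. Multiply this by $F'$, and use (12d) and $F'\hat T=-2\sigma\mathcal A\hat\rho$. The result is

$$\phi-\psi=\sigma\psi+\frac{3\epsilon}{\kappa^2}(\sigma+\epsilon-1-q)\,\mathcal R .\tag{14}$$

Thus $\sigma$ is the gravitational slip on small scales.

Next, $\delta\rho-\dot\rho v=\hat\rho-\rho'\mathcal R$. With (11) and (13), equation (12e) becomes $Hv'-\phi=\beta\sigma\mathcal R-\kappa^2c_s^2\psi/\epsilon$. We obtain the closed system

$$\mathcal R'=(\epsilon-1-q+\beta\sigma)\,\mathcal R-\frac{\kappa^2c_s^2}{\epsilon}\,\psi,\tag{15}$$

$$\psi'=-(2+q+\sigma)\,\psi+\epsilon\left[1-\frac{3(\sigma+\epsilon-1-q)}{\kappa^2}\right]\mathcal R .\tag{16}$$

It is exact at linear order, and it identifies $c_s$ as the sound speed. Wherever $\mathcal R\ne0$, the ratio $P=\psi/\mathcal R$ obeys

$$P'=\epsilon-(1+\epsilon+\sigma+\beta\sigma)P-\frac{3\epsilon}{\kappa^2}(\sigma+\epsilon-1-q)+\frac{\kappa^2c_s^2}{\epsilon}P^2 .\tag{17}$$

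## 4. Observational constraints

### 4.1. Cosmographic description of the reference model

Setting $\gamma=0$ in (7) and (8) gives the $f(T)$ model with the same $H(z)$, $F_0$ and $\epsilon_0$. We mark it with a star. With

$$Y(z)=1+\epsilon_0\int_0^z\frac{(1+\tilde z)^2}{E}\,d\tilde z,$$

it has

$$y_*=y_0Y,\qquad F_*=\frac{F_0Y}{E},\qquad \mu_*=\mu_0(1+z)^3,\qquad \epsilon_*=\frac{\epsilon_0(1+z)^3}{EY},\tag{18}$$

$$T+f_*=4H_0^2F_0\left[\epsilon_0(1+z)^3-3EY\right].\tag{19}$$

For a constant $s\ge0$, which will bound the slip, let $P_*$ solve the linear equation

$$P_*'=\epsilon_*-(1+s+\epsilon_*)P_*-\frac{3\epsilon_*}{\kappa^2}(s+\epsilon_*-1-q),\tag{20}$$

with a chosen initial value $P_*(z_1)\ge0$.

Besides $H(z)$, the bound uses two present-day numbers, $\epsilon_0$ and $P_0$. Both are ratios built from a single mode, so neither depends on its primordial amplitude. The first is given by (13), and the second by the $E_G$ statistic of Zhang et al. (2007):

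$$\epsilon_0=\frac{\psi'+\phi+(1+q)\psi}{\mathcal R}\bigg|_0,\qquad E_G(0)=\frac{\phi+\psi}{3Hv}\bigg|_0,\qquad P_0=\frac{3E_G}{2+\sigma+3E_G}\bigg|_0+O(\kappa_0^{-2}).\tag{21}$$

### 4.2. Inputs and Methodology

We make four assumptions on $0\le z\le z_1$.

- **(H1) Stability and causality.** The quantities $H,F,\mu,\rho,n$ are positive, $q\ge-1$, and $0\le c_s^2\le1$.
- **(H2) Bounded slip.** There are constants $s\ge0$ and $0<\lambda\le1$ with $2\sigma\le s$ and $2\sigma\le(1-\lambda)n$.
- **(H3) No acoustic node.** For one wavenumber $k$, $\mathcal R$ has no zero and $P(z_1)\ge P_*(z_1)$.
- **(H4) Sub-horizon mode.** For $z<z_1$, we have $0<P_*\le1-3(s+2\bar\epsilon)/\kappa^2$, where $\bar\epsilon=\max(\epsilon_0,\,3+3/\lambda)$.

Minimally coupled models satisfy (H2) with $s=0$ and $\lambda=1$. For conserved matter and $s<3$, one may take $\lambda=1-s/3$.

If matter keeps falling into potential wells, so that $\psi v>0$, then (H3) holds with $P_*(z_1)=0$. No assumption about earlier epochs is then needed. Condition (H4) involves only the inputs and not the unknown $f$.

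The derivation has three steps. The second is a Sturm comparison in Riccati form (Hartman 1964, Ch. XI).

**Step 1: the background.** By (H2), $n-2\sigma\ge\lambda n>0$. Equation (11) and (H1) then give

$$0\le\beta<1,\qquad 0\le\lambda\gamma\le3c_s^2\le3 .$$

Hence $m$ is non-decreasing in $z$. Equation (8) gives $y_*\le y\le(m/m_0)y_*$. Since $\epsilon=m/(2a^3Hy)$,

$$1\le\frac F{F_*}\le\frac m{m_0},\qquad 1\le\frac\epsilon{\epsilon_*}\le\frac m{m_0}.\tag{22}$$

Moreover $\epsilon\le\bar\epsilon$. If $\epsilon$ ever exceeded $\bar\epsilon$, then by (7) it would increase from that time on and could not end at $\epsilon_0$.

**Step 2: the comparison.** Put $D=P-P_*$ and subtract (20) from (17):

$$\begin{aligned}D'+(1+\epsilon+\sigma+\beta\sigma)D={}&(s-\sigma-\beta\sigma)P_*+\frac{3\epsilon}{\kappa^2}(s-\sigma)+\frac{\kappa^2c_s^2}{\epsilon}P^2\\&+(\epsilon-\epsilon_*)\left[1-P_*-\frac{3(s+\epsilon+\epsilon_*-1-q)}{\kappa^2}\right].\end{aligned}\tag{23}$$

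We have $\sigma\le s$ and $\sigma+\beta\sigma\le s$, because $2\sigma\le s$, $s\ge0$ and $0\le\beta<1$. The last bracket is non-negative by (H4) and $\epsilon_*\le\epsilon\le\bar\epsilon$. So every term on the right is non-negative.

Since $D(z_1)\ge0$, it follows that $D\ge0$ throughout, and then

$$D'+(1+s+\epsilon)D\ge\frac{\lambda\kappa^2\gamma}{3\epsilon}P^2 .$$

**Step 3: the integration.** Let $V=a^{1+s}D\,y_0/y$. We use

$$\kappa^2=\frac{\kappa_0^2}{a^2E^2},\qquad \frac{\epsilon y}{y_0}=\frac{\epsilon_0m}{m_0a^3E},\qquad \left(\frac{m_0}m\right)'=\frac{\gamma m_0}{m}.$$

The last inequality of Step 2 becomes

$$V'\ge\frac{\lambda\kappa_0^2}{3\epsilon_0}\,\frac{(a^{1+s}P)^2}{a^sE}\left(\frac{m_0}m\right)'.\tag{24}$$

Thus $V$ is non-negative and non-decreasing in time, and it ends at the excess

$$d=P_0-P_{*0}.$$

Also $a^{1+s}P=a^{1+s}P_*+Vy/y_0\ge a^{1+s}P_*+VY$. Solve (24) for $(m_0/m)'$, integrate from redshift $z<z_1$ to the present, and use $x=V$ as the integration variable. This gives $1-m_0/m(z)\le\eta(z)$, where

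$$\eta(z)=\frac{3\epsilon_0H_0^2}{\lambda k^2}\int_0^d\ \max_{0\le\tilde z\le z}\left[\frac{a^sE}{(a^{1+s}P_*+xY)^2}\right]_{\tilde z}dx .\tag{25}$$

### 4.3. Results

Combining (25) with (22) and (5) gives our main result.

**Theorem 1.** *Under (H1)–(H4), $d\ge0$. At every $z<z_1$ with $\eta(z)<1$,*

$$1\le\frac{1+f_T}{F_*}\le\frac1{1-\eta},\qquad 1\le\frac{\mu}{\mu_*}\le\frac1{1-\eta},\qquad |f-f_*|\le\frac{\eta}{1-\eta}\max(2\mu_*,\,12H^2F_*).\tag{26}$$

*Along the trajectory $f_{\mathcal T}\ge0$, and*

$$\int_{\rho_0}^{\rho(z)}f_{\mathcal T}\,d\rho\le\frac{2\eta}{1-\eta}\,\mu_* .\tag{27}$$

*In particular, $d=0$ forces $f_{\mathcal T}=0$ and $f=f_*$ along the whole trajectory.*

For (27), note that $f_{\mathcal T}\,d\rho=2a^{-3}dm$, so the integral is at most $2(1+z)^3(m-m_0)$.

In a minimally coupled model, the left side of (27) is $h(\rho(z))-h(\rho_0)$. Equation (5) also gives $F+2Tg_{TT}=\mu/[2H^2(1+q)]$ for $q>-1$. The theorem therefore encloses $g_T$, $g_{TT}$ and the variation of $h$ over the entire redshift range.

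The coefficient in (25) cannot be lowered.

**Theorem 2.** *Fix a smooth $H(z)$ with $q>-1$, positive $F_0$, $\epsilon_0$ and $d$, an initial value $P_*(z_1)\in(0,1)$, and a redshift $z\in(0,z_1)$. Suppose that $2\epsilon_*>1+q$ on $[0,z]$. For every $\delta>0$ and all large $k$, there is a smooth minimally coupled model with these $H$, $F_0$ and $\epsilon_0$ that satisfies (H1)–(H4) with $s=0$ and $\lambda=1$. Its excess tends to $d$ as $k\to\infty$, and*

$$1-\mu_*(z)/\mu(z)\ge(1-\delta)\,\eta(z).$$

*Proof.* Let $P_*$ denote the $k\to\infty$ solution of (20), which stays in $(0,1)$. Put $W(N,x)=E/(aP_*+xY)^2$ and $N_z=-\ln(1+z)$.

Let $N(x)$ maximise $W$ on $[N_z,0]$. Equivalently, it minimises $aP_*/\sqrt E+xB$, where $B=Y/\sqrt E$. The function $B$ is strictly decreasing, since $B'/B=\frac12(1+q)-\epsilon_*$. For $x_1<x_2$, adding the two minimality inequalities gives

$$(x_2-x_1)\,[B(N(x_2))-B(N(x_1))]\le0 .$$

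Hence $N(x)$ is non-decreasing.

We can therefore approximate $N(x)$ almost everywhere by smooth functions with positive derivative, running from $-\ln(1+z_1)$ at $x=0$ to $0$ at $x=d$, and exceeding $N_z$ outside a short initial interval. Let $V(N)$ be the inverse of such a function, and set $\Gamma=3\epsilon_0W(N,V)V'>0$. By dominated convergence, we can choose it so that

$$\int_{N_z}^0\Gamma\,dN>(1-\delta/2)\,3\epsilon_0\int_0^d\max_NW\,dx .$$

Now use the construction of Section 3 with $\gamma=\Gamma/\kappa_0^2$, and start the mode at $P(z_1)=P_*(z_1)$. Then $c_s^2=\Gamma/(3\kappa_0^2)$. As $k\to\infty$, we have $\epsilon\to\epsilon_*$, and (17) tends to

$$P'=\epsilon_*-(1+\epsilon_*)P+\frac{\Gamma P^2}{3a^2E^2\epsilon_*}.$$

This equation is solved by $aP=aP_*+YV$. By continuous dependence on $\kappa_0^{-2}$, the true $P$ is finite for large $k$, all the hypotheses hold, and the excess tends to $V(0)=d$. Finally, $\kappa_0^2(1-m_0/m(z))\to\int_{N_z}^0\Gamma\,dN$, which proves the claim. ∎

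For small $d$ the maximiser is $N_z$, because $aP_*/\sqrt E$ has a positive derivative. Then $m$ changes only near $z$, and these models saturate (27) as well.

**Explicit estimates.** Suppose that $a^{1+s}P_*\ge L>0$ on $[0,z]$. Since $Y\ge1$ and $E$ is non-decreasing in $z$, equation (25) gives

$$\eta(z)\le\frac{3\epsilon_0E(z)}{\lambda\kappa_0^2}\,\frac{d}{L(L+d)} .\tag{28}$$

A useful bound follows even when $d$ and the precise $H(z)$ are unknown. Assume that

$$-1\le q\le\tfrac12,\qquad \epsilon_0\le\tfrac32,\qquad s\le1,\qquad \lambda\ge\tfrac12,\qquad \kappa\ge100,$$

and take $P_*(z_1)=0$. The condition on $\epsilon_0$ is the analogue of $\Omega_{m0}\le1$.

In the equation $\epsilon_*'=\epsilon_*(\epsilon_*+q-2)$, a value below $\epsilon_0$ would keep decreasing and a value above $3$ would keep increasing. So $\epsilon_0\le\epsilon_*\le3$. Equation (20) then has the form

$$P_*'=\epsilon_*(\theta-P_*)-(1+s)P_*,\qquad 0.9988\le\theta\le1.0005 .$$

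It follows that $P_*<0.76$ and

$$P_*\ge0.9988\,\epsilon_0\,\frac{1-t^{\tilde r}}{\tilde r},\qquad t=\frac{1+z}{1+z_1},\qquad \tilde r=1+s+\epsilon_0 .$$

These two bounds also verify (H4).

Insert the lower bound in (28), and use $d/(L+d)\le1$ and $E\le(1+z)^{3/2}$. Since $(1-t^r)/r=\int_t^1u^{r-1}du$ decreases with $r$, we obtain

$$\eta(z)\le\frac{3.01\,r}{\lambda}\,\frac{H_0^2}{k^2}\,\frac{(1+z)^r}{1-t^r},\qquad r=\tfrac52+s .\tag{29}$$

**The present value of the coupling.** Let $\Lambda=-\ln[1-\eta(z)]$ and $\ell=\ln[\rho(z)/\rho_0]$. We have $\int\beta\,d\ln\rho=2\ln(m/m_0)\le2\Lambda$, so $\beta\le2\Lambda/\ell$ at some point of $[0,z]$. Equation (9) gives $\beta'\le n$, and hence $(\beta^2)'\le4\gamma$. Integrating from that point to the present,

$$\beta_0=\frac{f_{\mathcal T0}}{1+f_{\mathcal T0}}\le2\sqrt{\Lambda+\Lambda^2/\ell^2}.\tag{30}$$

If matter is conserved, as Mishra et al. (2024) assume, then $m\propto1+f_{\mathcal T}$. Equation (7) then gives $f_{\mathcal T}=f_{\mathcal T0}(1+z)^{3/2}$, and Theorem 1 yields

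$$0\le f_{\mathcal T0}\le\frac{\eta}{(1-\eta)(1+z)^{3/2}-1},\tag{31}$$

provided the denominator is positive.

**Numerical values.** Table 1 evaluates these formulas at $k=300H_0\simeq0.07\ \mathrm{Mpc}^{-1}$ in three cases.

- **A.** Minimally coupled models, using (29) with $z_1=2$.
- **B.** General models with $s=1$ and $\lambda=2/3$, using (29) with $z_1=2$. This includes conserved matter with any slip $\sigma\le1/2$.
- **C.** Minimally coupled models with a ΛCDM expansion, $\Omega_{m0}=0.3$, $\epsilon_0=0.45$, $z_1=10$ and $d\le0.05$, using (28).

In case C we take $P_*$ to be the standard growing mode (Heath 1977),

$$aP_*=\tfrac35\,a\;{}_2F_1\!\left(\tfrac13,1;\tfrac{11}6;-\tfrac73a^3\right).$$

It equals $0.467$, $0.361$, $0.286$, $0.234$ and $0.0998$ at $z=0$, $0.5$, $1$, $1.5$ and $5$. By (21), $d\le0.05$ allows $E_G(0)$ to exceed its ΛCDM value by $22\%$.

**Table 1.** Upper bounds. The last two rows follow from the first by (30) and (31).

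| Quantity | A | B | C |
|---|---|---|---|
| $\eta(0.5)$ | $2.8\times10^{-4}$ | $8.0\times10^{-4}$ | $6.7\times10^{-6}$ |
| $\eta(1)$ | $7.5\times10^{-4}$ | $2.7\times10^{-3}$ | $1.4\times10^{-5}$ |
| $\eta(1.5)$ | $2.3\times10^{-3}$ | $9.2\times10^{-3}$ | $2.7\times10^{-5}$ |
| $\eta(5)$ | – | – | $4.1\times10^{-4}$ |
| $f_{\mathcal T0}$, if $\ell\ge0.1$ | $0.036$ | $0.063$ | $5.3\times10^{-3}$ |
| $f_{\mathcal T0}$, conserved matter | $3.4\times10^{-4}$ | $9.6\times10^{-4}$ | $8.1\times10^{-6}$ |

## 5. Interpretation and Conclusion

The expansion history leaves the function $\gamma(z)$ free. One non-oscillating mode bounds its integral by a multiple of $H_0^2/k^2$. Within this error, the Lagrangian along the trajectory is the $f(T)$ function (19), which depends on $H(z)$, the measurable constant $\epsilon_0$ and the normalisation. This covers non-minimal couplings and redshifts beyond the reach of a Taylor series, the two extensions proposed by Mishra et al. (2024).

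Their Table 1 has $h_{\mathcal T}(\mathcal T_0)\simeq1.9\times10^8$, which corresponds to $\epsilon_0\simeq34$. For conserved matter, (11) then gives $c_s^2\simeq1/2$, so galaxy-scale modes would oscillate rather than grow. Under the conditions of column A, the same coefficient is below $3.4\times10^{-4}$. Conservation also implies

$$h=\mathrm{const}+\tfrac23f_{\mathcal T0}\,\mathcal T_0\,(\mathcal T/\mathcal T_0)^{3/2},$$

the counterpart of the power law found by Sáez-Gómez et al. (2016). All higher Taylor coefficients of $g$ and $h$ then follow from this expression and (8).

The three comparison models of Mishra et al. (2024) have $h=c\,\mathcal T$, with $c$ of order $10^{14}$. For a linear coupling, $\gamma=3c/(2+c)$ and $m/m_0=(1+z)^\gamma$. Column A gives $0\le c<4.7\times10^{-4}$, whatever the function $g$.

Sáez-Gómez et al. (2016) and Farrugia & Levi Said (2016) use the opposite sign, $\mu=(1-f_{\mathcal T})\rho$. For minimally coupled models, with $\mathcal A=d\mu/d\rho-f_{\mathcal T}/2$, equations (7), (8), (11) and (17) are unchanged, and so is Theorem 1. The additive model of Sáez-Gómez et al. has $m\propto\Omega_m-\alpha a^{3/2}/6$, and their supernova fit gave $\alpha=0.45\pm1.13$. Column A gives $0\le\alpha<3.7\times10^{-3}\,\Omega_m$.

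These results have definite limits:

- We have not performed a likelihood analysis, and Table 1 is conditional on its stated inputs. Current $E_G$ measurements show no significant scale dependence (Wenzl et al. 2024; Rauhut et al. 2025), but they average over wavenumber and are made at $z>0$. Column C is therefore an illustration.
- For non-minimal forms, the bound applies on the trajectory, and we do not claim that it is optimal.
- All non-relativistic matter is treated as one fluid.
- Linear perturbation theory is assumed to hold. The possible strong coupling of additional tetrad modes (Bahamonde et al. 2023) is not addressed.

Since the band narrows as $k^{-2}$, measurements of $E_G$ in narrow bins at the smallest linear scales offer a direct way to improve it.

**Data availability:** No data were generated or fitted in this work.
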